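\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Boundary Harnack in H\"older domains]{The Boundary Harnack Principle and Its Failure for $p$-Laplace Equations in H\"older Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for $1<p<2$ the boundary Harnack principle for $p$-harmonic functions fails in some H\"older domains, in contrast with the theorem of Ba\~nuelos, Bass and Burdzy for $p=2$. For equations of $p$-Laplace type with measurable coefficients we prove the principle in H\"older domains of order $\alpha>1-\frac12\min\{p,p'\}$, and show that this exponent is sharp when $1<p<2$.
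\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the nonlinear counterpart of \cite{BBB}, in which Ba\~nuelos, Bass and Burdzy proved the boundary Harnack principle (BHP) for linear divergence form equations in H\"older domains of every order $\alpha>0$. We show that their theorem does not extend to the $p$-Laplacian. For equations of $p$-Laplace type with $1<p<2$ we find the exact order at which it breaks down.

Informally, the BHP says that two positive solutions which vanish on the same piece of the boundary do so at the same rate. In a H\"older domain this rate may be exponentially fast. The question is whether one solution can gain on the other along a deep and narrow fissure.

For linear equations the answer is known in detail. The range $\alpha>1/2$ was treated in \cite{BB1}, and $1/2$ is the critical order for nondivergence equations \cite{BB2}. See \cite{DS} for an analytic proof of the result of \cite{BBB}, and \cite{A1,A2} for weaker moduli of continuity. For the $p$-Laplacian, Lewis and Nystr\"om \cite{LN1,LN2} proved the BHP in Lipschitz domains, and very recently Hara \cite{H} proved it in uniform domains, also with measurable coefficients. Hara's proof uses that positive solutions are bounded below by a power of the distance to the boundary, which is false in H\"older domains.

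Let $1<p<\infty$ and $p'=p/(p-1)$. We consider $\dv A(x,\nabla u)=0$, where $A$ is measurable in $x$, positively homogeneous of degree $p-1$ in $\xi$, and
\begin{equation}\label{e:struc}
\begin{aligned}
(A(x,\xi)-A(x,\zeta))\cdot(\xi-\zeta)&\ge \Lambda^{-1}(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2,\\
|A(x,\xi)-A(x,\zeta)|&\le \Lambda(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|.
\end{aligned}
\end{equation}
A \emph{H\"older domain of order $\alpha$} is a set $\Omega=\{x_n>g(x')\}\subset\R^n$ with $|g|\le 1/4$ and $[g]_{C^\alpha}<\infty$. Put $Q_r=(-r,r)^n$. We write $u\in\cS(\Omega)$ if $u$ is a positive weak solution in $\Omega\cap Q_1$ which vanishes on $\partial\Omega$, in the sense that $\eta u\in W^{1,p}_0(\Omega)$ for all $\eta\in C_c^\infty(Q_1)$. Such functions are extended by zero.

We prove three theorems. The first is about the $p$-Laplacian itself.

\begin{theorem}\label{t:fail}
Let $1<p<2$ and $n\ge4$. There are $\alpha_0=\alpha_0(p)>0$, a H\"older domain $\Omega\subset\R^n$ of order $\alpha_0$ with $0\in\partial\Omega$, and $p$-harmonic functions $u,v\in\cS(\Omega)\cap C(Q_1)$ such that $u/v$ is unbounded in every neighborhood of $0$.
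\end{theorem}

In the positive direction, set
\[
\alpha_p=1-\tfrac12\min\{p,p'\}.
\]
Note that $\alpha_2=0$ and that $\alpha_p<1/2$ for every $p$.

\begin{theorem}\label{t:hold}
Let $1<p<\infty$, let $A$ satisfy \eqref{e:struc}, and let $\Omega$ be a H\"older domain of order $\alpha>\alpha_p$. If $u,v\in\cS(\Omega)$ and $u(e_n/2)=v(e_n/2)=1$, then
\[
\frac uv\le C\quad\text{in }\Omega\cap Q_{1/2},
\]
where $C$ depends only on $n,p,\Lambda,\alpha$ and $[g]_{C^\alpha}$.
\end{theorem}

For $p<2$ this exponent cannot be lowered:

\begin{theorem}\label{t:sharp}
Let $1<p<2$, $n\ge3$ and $0<\alpha<\alpha_p=1-p/2$. There are $A$ satisfying \eqref{e:struc}, a H\"older domain $\Omega$ of order $\alpha$ with $0\in\partial\Omega$, and $u,v\in\cS(\Omega)\cap C(Q_1)$ such that $u/v$ is unbounded in every neighborhood of $0$.
\end{theorem}

The proofs rest on the following:
\begin{description}
\item[A] An energy estimate for $(u-Kv)_+$ which loses only a factor $\theta^{-|p-2|}$ when $K$ is multiplied by $1+\theta$.
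\item[B] A Poincar\'e inequality on the set where a solution is very small or very large.
\item[C] A sideways drift in the equation for $u/v$. It is produced by long tubes on which $\nabla v$ nearly vanishes, so that for $p<2$ the linearized conductivity $|\nabla v|^{p-2}$ is very large.
\item[D] A quantitative replacement of an absorption term by thin spikes in the boundary.
\end{description}
Theorem \ref{t:hold} follows from (A) and (B), Theorem \ref{t:sharp} from (C), and Theorem \ref{t:fail} from (C) and (D). Sideways transport in thin fissures is also behind the nondivergence counterexample of \cite{BB2}. Obtaining a drift from a periodically modulated diffusion is the principle of the Brownian ratchet \cite{R}.

We do not decide the endpoint $\alpha=\alpha_p$, the sharpness of $\alpha_p$ for $p>2$, or the critical order for the $p$-Laplacian alone. The comparison principle, the interior Harnack inequality, local boundedness of subsolutions, and solvability of the Dirichlet problem under an exterior cone condition are used freely; see \cite{HKM}.

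\section{A General Criterion}

In this section $\Omega$ is any open set, and $s=\frac12\min\{p,p'\}$, so that $s(p+|p-2|)=p$. Given $u,v\in\cS(\Omega)$ and an integer $j$, consider the following properties of a function $w\in W_0^{1,p}(\Omega\cap Q_{7/8})$:
\begin{enumerate}
\item[(P1)] $w=0$ on $\{u\le 2^j\}$.
\item[(P2)] $|\{w\ne0\}\cap\{v\ge2^{-j}\}|\le 2^{-j}$.
\end{enumerate}

\begin{theorem}\label{t:crit}
Let $\delta_j>0$ satisfy $\sum_j\delta_j^s<\infty$. Assume that for all $j\ge j_0$,
\begin{equation}\label{e:poin}
\|w\|_{L^p}\le\delta_j\|\nabla w\|_{L^p}\quad\text{whenever $w$ satisfies (P1) or (P2).}
\end{equation}
Then $u\le Cv$ in $\Omega\cap Q_{1/2}$, with $C$ depending only on $n,p,\Lambda,j_0$ and $\{\delta_j\}$.
\end{theorem}

\begin{remark}
We bound the quotient one layer at a time, with multiplicative losses whose product converges, as in \cite[Section 2]{AKS} and in the box argument of \cite{BB1}. Testing the equation at two levels of the quotient to control both gradients is an idea of Hara \cite{H}. The point of the next lemma is the precise power of $\theta$.
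\end{remark}

We use the elementary inequality, valid for $1\le K<K+\theta\le2$,
\begin{equation}\label{e:two}
\theta(|\xi|+|\zeta|)\le C\big(|\xi-K\zeta|+|\xi-(K+\theta)\zeta|\big).
\end{equation}

\begin{lemma}\label{l:cacc}
Let $u,v\in\cS(\Omega)$, $0<\theta\le1$ and $0\le\eta\in C_c^\infty(Q_1)$. Put $w_t=(u-(1+t)v)_+$. Then
\[
\int|\nabla(\eta w_\theta)|^p\le C\theta^{-|p-2|}\int w_0^p|\nabla\eta|^p .
\]
\end{lemma}

\begin{proof}
Let $b=|\nabla u|+|\nabla v|$ and $t\in\{0,\theta\}$. Testing the equations for $u$ and $(1+t)v$ with $\eta^pw_t$ gives
\begin{equation}\label{e:test}
\int\eta^pb^{p-2}|\nabla w_t|^2\le C\int\eta^{p-1}b^{p-2}|\nabla w_t|\,w_t|\nabla\eta|.
\end{equation}

Suppose $p\le2$. As $|\nabla w_t|\le2b$ and $p'\ge2$, we have $(b^{p-2}|\nabla w_t|)^{p'}\le Cb^{p-2}|\nabla w_t|^2$. By Young's inequality, the left side of \eqref{e:test} is at most $C\int w_0^p|\nabla\eta|^p$. On $\{w_\theta>0\}$, \eqref{e:two} gives $|\nabla w_0|+|\nabla w_\theta|\ge c\theta b$, so
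\[
|\nabla w_\theta|^p\le C\theta^{p-2}b^{p-2}(|\nabla w_0|^2+|\nabla w_\theta|^2).
\]
The estimate follows.

Suppose $p>2$. Put $w=w_\theta$ and $I=\int\eta^{p-2}b^{p-2}w^2|\nabla\eta|^2<\infty$. By \eqref{e:test}, $\int\eta^pb^{p-2}|\nabla w|^2\le CI$. Testing the equation for $v$ with $\eta^pw^2/(v+\tau)$ and letting $\tau\downarrow0$ gives $\int\eta^p|\nabla v|^pw^2v^{-2}\le C\int|\nabla v|^{p-2}|\nabla(\eta^{p/2}w)|^2$. Hence
\[
J:=\int\eta^p\big(|\nabla w|^p+|\nabla v|^pw^2v^{-2}\big)\le CI .
\]
On $\{w>0\}$ we have $b\le C(|\nabla v|+|\nabla w|)$, so Young's inequality gives
\[
CI\le\tfrac12J+C'\int(w^2v^{p-2}+w^p)|\nabla\eta|^p .
\]
Since $v\le w_0/\theta$ on $\{w>0\}$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:crit}]
We first bound $N(r)=\int_{Q_r}u^p$. If $N(r)\ge2^{n+p+jp}$, then $N(r)\le2^p\int_{Q_r}(u-2^j)_+^p$. Apply \eqref{e:poin} to a cutoff times $(u-2^j)_+$ and use the usual Caccioppoli inequality. This gives $N(r)\le C(\delta_j/\rho)^pN(r+\rho)$ for $r+\rho\le7/8$, and therefore $N(r+C_1\delta_j)\ge2^{n+p+(j+1)p}$. Choose $j_1\ge j_0$ with $C_1\sum_{j\ge j_1}\delta_j<1/8$. As $N(7/8)$ is finite, we must have $N(3/4)<2^{n+p+j_1p}$.

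Next let $\theta_j=C_2\delta_j^s+j^{-2}$, with $C_2$ large. Choose $j_2\ge j_0$ so that $\sum_{j\ge j_2}\theta_j<1/4$ and $j^{2p}\le2^j$ for $j\ge j_2$. Starting from $K_{j_2}=1$ and $r_{j_2}=3/4$, set
\[
K_{j+1}=(1+\theta_j)K_j,\qquad r_{j+1}=r_j-\theta_j,\qquad E_j=\int_{Q_{r_j}}(u-K_jv)_+^p .
\]
From now on only (P2) is used, so we may multiply $u$ by a small controlled constant and assume that $E_j\le2^{-(p+2)j}$ for $j=j_2$.

Suppose this bound holds for some $j$. Let $w=\eta(u-K_{j+1}v)_+$, where $\eta$ is a cutoff between $Q_{r_{j+1}}$ and $Q_{r_j}$. On $\{w\neq0\}\cap\{v\ge2^{-j}\}$ we have $u-K_jv\ge j^{-2}2^{-j}$, so $w$ satisfies (P2) by Chebyshev's inequality. By \eqref{e:poin} and Lemma \ref{l:cacc},
\[
E_{j+1}\le C\delta_j^p\,\theta_j^{-p-|p-2|}E_j\le2^{-(p+2)}E_j
\]
if $C_2$ is large. Thus $E_j\to0$, and $u\le v\prod_j(1+\theta_j)$ in $Q_{1/2}$.
\end{proof}

\section{H\"older Domains}

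Since $\partial\Omega$ may be very thin in the sense of capacity, we let Harnack chains pass through it. For harmonic functions this device appears in \cite{BBB,A1}.

\begin{lemma}\label{l:width}
Let $\Omega$ be a H\"older domain of order $\alpha<1$, and let $v\in\cS(\Omega)$ with $v(e_n/2)=1$. If $\delta$ is small, every cube $B=x+Q_\delta$ with $x\in Q_{7/8}$ satisfies one of the following:
\begin{enumerate}[(i)]
\item $\int_{2B}|w|^p\le C\delta^p\int_{2B}|\nabla w|^p$ for all $w\in W^{1,p}_0(\Omega)$;
\item $|\log v|\le C\delta^{\alpha-1}$ on a subset of $B\cap\Omega$ of measure at least $\frac9{10}|B|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $B$ \emph{free} if there is a Lipschitz function $0\le\varphi\le1$, compactly supported in $\Omega$, with
\[
\int_{2B}|1-\varphi|^p+\delta^p|\nabla\varphi|^p\le\eps_0|B|.
\]
Suppose $B$ is not free. If $w\in C_c^\infty(\Omega)$ and $|w|$ has mean $1$ over $2B$, taking $\varphi=\min\{|w|,1\}$ and using the Poincar\'e inequality shows that $\delta^p\int_{2B}|\nabla w|^p\ge c\eps_0|B|$. Another application of the Poincar\'e inequality gives (i).

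Suppose $B$ is free. Testing with $(\eta\varphi)^pv^{1-p}$, where $\eta$ is a cutoff between $B$ and $2B$, gives $\delta^p\int_B\varphi^p|\nabla\log v|^p\le C|B|$. So for any $k\in\R$, the function
\[
f=(2\varphi-1)_+\min\{1,(\log v-k)_+/N\}
\]
satisfies $\delta^p\int_B|\nabla f|^p\le C(N^{-p}+\eps_0)|B|$. Also $|B\cap\{\varphi<3/4\}|\le C\eps_0|B|$. Fix $N$ large and $\eps_0$ small. By the Poincar\'e inequality, the subsets $\{\log v\le k\}$ and $\{\log v\ge k+N\}$ of $B\cap\Omega$ cannot both have measure $\ge|B|/30$. Hence $|\log v-k(B)|\le N$ on nine tenths of $B$, where $k(B)$ is a median of $\log v$ over $B\cap\Omega$.

As $\Omega$ is an epigraph, the cubes $B+te_n$, $t>0$, are free as well. The cubes $B$ and $B+\delta e_n$ share half of their volume, so their medians differ by at most $2N$. Move upward in steps of length $\delta$ until $t\ge t_0=C\delta^\alpha$; this takes $C\delta^{\alpha-1}$ steps. For $t\ge t_0$ we have $\dist(x+te_n,\Omega^c)\ge ct^{1/\alpha}\ge4n\delta$. We may therefore continue with an ordinary Harnack chain, of length at most $C\int_{t_0}^\infty t^{-1/\alpha}dt\le C\delta^{\alpha-1}$. In either stage we stop once the height exceeds $1/3$, after which boundedly many balls lead to $e_n/2$. This proves (ii).
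\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hold}]
We may assume $\alpha<1$. For large $j$, apply Lemma \ref{l:width} with $\delta=C'j^{-1/(1-\alpha)}$, where $C'$ is such that (ii) gives $2^{-j}\le v\le2^j$. If $w$ satisfies (P2), it vanishes on half of each cube of type (ii). So the inequality in (i) holds for this $w$ on every cube. Summing over a grid gives \eqref{e:poin} with $\delta_j=Cj^{-1/(1-\alpha)}$. The same argument with $u$ in place of $v$ deals with (P1). Finally $\sum\delta_j^s<\infty$ exactly when $\alpha>1-s=\alpha_p$, and Theorem \ref{t:crit} applies.
\end{proof}

\section{Failure for the $p$-Laplacian}\label{s:fail}

From here on $1<p<2$. It suffices to prove Theorem \ref{t:fail} for $n=4$. Points are written $(x,Y,t)$, where $Y=(y,z)$ and $t$ is the vertical variable. Let $a(\xi)=|\xi|^{p-2}\xi$, and for Lipschitz $W$ define the distribution
\[
\cN(W)=\dv a(\nabla W)+(p-1)|\nabla W|^p=e^{-(p-1)W}\Delta_pe^W .
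\]
We first treat the equation $\Delta_pu=\mu u^{p-1}$ with a suitable measure $\mu\ge0$. The important feature of the next lemma is that $U$ gains on $W$ at rate $c_0\sigma$ as $\lambda$ decreases, at the price of a much smaller slope $\sigma/\sqrt R$ in $x$. The terms with $\Phi$ are cutoffs in $t$.

\begin{lemma}\label{l:model}
There are $\kappa,B,C>0$ and $c_0,\eta\in(0,1)$, depending only on $p$, with the following property. For small $\eps>0$ put
\[
R=(\eps^{p-2}/B)^{2/3},\quad\sigma=\eps^2,\quad\lambda=\kappa z+\frac xR+\eps t,\quad\Phi(T)=\frac\eta\eps\log(1+e^{\eps T}).
\]
Then there is a measure $\mu\ge0$ in the variables $(x,Y)\in\R^3$ such that:
\begin{enumerate}[(a)]
\item $\mu=\dv F+f$ with $|F|,|f|\le C$. Off a closed set $\Gamma$, $\mu$ has a density at most $C(1+1/\dist(\cdot,\Gamma))$. The $d$-neighborhood of $\Gamma$ has measure at most $Cd$ in each unit cube.
\item For each $Z\in\R$ there are $C$-Lipschitz $U,W$ on $\R^4$ with $\cN(W)\le\mu\otimes dt\le\cN(U)$ and
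\[
\Big|U-\lambda-\sigma\Big(\frac x{\sqrt R}-c_0\lambda\Big)+\Phi(Z-t-\lambda)\Big|\le C,\qquad|W-\lambda-\Phi(t-\lambda-3Z)|\le C .
\]
\end{enumerate}
\end{lemma}

\subsection{The cross section}

\begin{lemma}\label{l:cross}
There are $\kappa>0$, a disc $D=\{|Y|\le r_1\}$, a closed disc $S$ centered on $\{y=0\}$, and a locally Lipschitz $v_0$ on $\R^2$, positive off $\Z^2$, such that:
\begin{enumerate}[(i)]
\item The $\Z^2$-translates of $D$ and $S$ are pairwise disjoint, and $v_0(Y+(i,j))=e^{\kappa j}v_0(Y)$.
\item $v_0=|Y|$ near $D$. Near $S$, $v_0-b(Y)|y|$ is smooth for some $0\le b\in C_c^\infty(\operatorname{int}S)$. Outside the translates of these discs $v_0$ is smooth.
\item $|\nabla v_0|\ge c$ and $\Delta_pv_0\ge c$ at the points of $[-1,1]^2$ where $v_0$ is smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal P(H)=\min_{|\nu|=1}(\operatorname{tr}H+(p-2)H\nu\cdot\nu)$. This is superadditive, and $\Delta_pv\ge|\nabla v|^{p-2}\mathcal P(D^2v)$. Take $f=e^{4z}(M\sin^2\pi y+\sin^2\pi z)$ with $M(p-1)>1$. Modulo $\Z^2$, its critical points are a nondegenerate minimum at $0$ and one saddle on $\{y=0\}$, where $D^2f$ is a positive multiple of $\operatorname{diag}(M,-1)$. So $\mathcal P(D^2f)>0$ near the critical points. Consequently $\mathcal P(D^2f^m)>0$ off $\Z^2$ for a large integer $m$.

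Add $\tau|y|$ times a cutoff near the saddle, and $\tau|Y|$ times a cutoff near $0$. For small $\tau$, $\mathcal P$ of the Hessian is then bounded below at smooth points. So is the modulus of the gradient, since $y\,\partial_yf\ge0$ near the saddle and $Y\cdot\nabla f\ge0$ near $0$. As $f^m=O(|Y|^4)$, we may cut off $f^m$ in a much smaller disc about $0$ without losing either bound. Now divide by $\tau$ and extend by (i), with $\kappa=4m$.
\end{proof}

We call the translates of $\{y=0,\ b>0\}$ \emph{creases}. We now flatten the conical points of $v_0$ in a way that depends on a parameter $X$. Fix a small $r_*>0$, let $P$ be large, and put $I=[1,P+2]$. Choose smooth $3P$-periodic functions $r(X)$, $\gamma(X)$ such that:
\begin{itemize}
\item $|r|\le r_*$, $|r'|\le1$, $r>0$ on $(0,2P+1)$, $r<0$ on $(2P+1,3P)$, and $r$ has simple zeros;
\item $r'\ge0$ on $[0,2P]$, while $r\ge r_*/2$ and $r'\ge r_*/(4P)$ on $I$;
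\item $0<\gamma\le2r_*$, and $\gamma=r_*e^{-X}$ on $[0,2P+1]$.
\end{itemize}
Write $\varrho=|Y|$, and let $\zeta(\varrho)$ be a cutoff equal to $1$ on $[0,r_1/2]$ and to $0$ near $r_1$. Define $v_X=v_0$ off $D+\Z^2$, and for $Y\in D$,
\[
v_X(Y+(i,j))=e^{\kappa j}\big[\max\{\varrho,r\}+(\gamma-r)\zeta(\varrho)\big],\qquad r,\gamma\text{ evaluated at }X-iP .
\]
The sets $\{\varrho<r\}$ are called \emph{rods}. On each rod $e^Xv_X$ is constant in both $X$ and $Y$.

Put $V_X=\log v_X$ and $\omega=1+1/\dist(Y,\Z^2)$. If $r_*$ is small then, at smooth points outside the rods, $|\nabla V_X|\approx1$, $|D^2V_X|\le C\omega$ and $\cN(V_X)\ge c\omega$, with constants depending on $P$. The linearization of $\cN$ at $V_X$, in the variable $Y$, is
\[
\cL_Xh=\dv\big(Da(\nabla V_X)\nabla h\big)+p(p-1)a(\nabla V_X)\cdot\nabla h .
\]
Differentiating $\cN((1+s)V_X)$ and $\cN(\log(v_X-s))$ at $s=0$ gives
\begin{equation}\label{e:ident}
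\cL_XV_X=(p-1)\big(\cN(V_X)+|\nabla V_X|^p\big),\qquad\cL_X(-1/v_X)=(p-1)\cN(V_X)/v_X .
\end{equation}

\subsection{The corrector}

In the next lemma the term $Br'$ will come from a current flowing along the rods. A rod can feed its surroundings while it widens. It is repaid later, when it narrows, and by then $\gamma$ is so small that repayment costs the surroundings very little.

\begin{lemma}\label{l:corr}
If $P$ is large, there are $B,\beta,c_0,c>0$ and a periodic, Lipschitz, piecewise smooth function $h(X,Y)$ with the following properties, where $\hat h=h-c_0V_X$.
\begin{enumerate}[(i)]
\item In each rod, $h$ is a smooth function of $X$ alone. At smooth points outside the rods, its second derivatives are $O(\omega)$ and $\cL_X\hat h\ge c\omega$.
\item Across the translates of $\partial D$ and $\partial S$, the normal derivative of $h$ has a positive jump.
\item In $S+(i,j)$ we have $h=-\beta e^{\kappa j}/v_0\le-2c_0$.
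\item On the outer side of each rod boundary, $(p-1)\gamma^{2-p}\partial_\varrho\hat h+Br'\ge c$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work on the torus $\R^2/(3\Z\times\Z)$. It contains the discs $D_i=D+(i,0)$, $i=0,1,2$, and three translates of $S$. On the complement $G$ of these six discs, $\cL_X=\cL$ is independent of $X$ and $P$. It is elliptic, with smooth coefficients and no zeroth order term. Let $q=-1/v_X$ in the six discs, and extend $q$ continuously by solving $\cL q=1$ in $G$.

Fix $i$ and $X\in I+iP+3P\Z$. Let $h^i$ solve $\cL h^i=0$ in $G$, with $h^i=1$ on $\partial D_i$ and $h^i=0$ on the other five discs. Outside $D_i$ put $h_i=h^i+\beta q$. By Hopf's lemma, $h_i$ satisfies (ii) on these five circles if $\beta>0$ is small, independently of $P$. By \eqref{e:ident}, $\cL_Xh_i\ge c\omega$ at smooth points outside $D_i$ and the rods. On the boundary of a rod which is not in $D_i$,
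\begin{equation}\label{e:receive}
\gamma^{2-p}\partial_\varrho h_i=\beta\gamma^{-p}.
\end{equation}

In $D_i$ write $v=v_X$, and let $h_i=w/v$ for $r\le\varrho\le r_1$, where $w(\varrho)$ solves
\[
\varrho^{-1}\big(\varrho\,(v')^{p-2}w'\big)'-\frac{\Delta_pv}{v}\,w=1 .
\]
This says that $\cL_Xh_i=(p-1)v^{1-p}$. Since $h^i+\beta q$ is constant on $\partial D_i$, we can choose Cauchy data at $r_1$, independent of $X$ and $P$, so that $h_i$ is continuous and satisfies (ii) there. On $[r,r_1]$ we have $v'\approx1$, $|\Delta_pv|\le C$ and $v\ge\gamma+(\varrho-r)/2$. Integrating once and then twice,
\[
|w'(\varrho)|\le C+C\int_\varrho^{r_1}\frac{|w|}v,\qquad|w(\varrho)|\le C+C\int_\varrho^{r_1}\frac{(s-\varrho)|w(s)|}{v(s)}ds\le C+C\int_\varrho^{r_1}|w| .
\]
By Gronwall's inequality $|w|\le C$, and then $|w'|\le C/\gamma$. So on the boundary of the rod in $D_i$,
\begin{equation}\label{e:emit}
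\gamma^{2-p}\partial_\varrho h_i\ge-C\gamma^{-p},
\end{equation}
with $C$ independent of $P$. Extend $h_i$ to be constant in $Y$ in each rod.

Let $h=\sum_i\pi_i(X)h_i$, where $\{\pi_i\}$ is a $3P$-periodic partition of unity subordinate to the interiors of the sets $I+iP+3P\Z$. Take $B=e^{3pP/2}$, and consider $(p-1)\gamma^{2-p}\partial_\varrho h+Br'$ on the rod in $D_0$; the other rods are identical up to a shift of $X$.
\begin{itemize}
\item For $X\in I$ it is at least $Br_*/(4P)-Ce^{pP}$, by \eqref{e:receive} and \eqref{e:emit}.
\item For $X\in[0,2P]\setminus I$ it is at least $(p-1)\beta\gamma^{-p}$, by \eqref{e:receive}.
\item For $X\in[2P,2P+1]$ it is at least $(p-1)\beta e^{2pP}-B$, by \eqref{e:receive}.
\end{itemize}
All three bounds are positive for large $P$. Fix such a $P$, and then take $c_0$ small.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:model}]
Set $X=x/R$ and $V=X+\eps t+V_X(Y)$. Then $|V-\lambda|\le C$, and $\nabla V=\eps e_t$ in the rods. As $\nabla V$ is bounded and independent of $t$, we may define $\mu$ by $\cN(V)=\mu\otimes dt$.

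For $V$, and for $U$ and $W$ below, $\cN$ consists of its pointwise value together with the jumps of the normal flux across the rod boundaries, the creases, and the circles in Lemma \ref{l:corr}(ii). The axes $Y\in\Z^2$ carry no mass because the flux is bounded. For $V$, the pointwise value is $(p-1)\eps^p$ in the rods and $\cN(V_X)+o(1)\omega$ outside, where $o(1)\to0$ as $\eps\to0$. The jumps are nonnegative because $a$ is monotone. So $\mu\ge0$, and (a) holds with $\Gamma$ the union of the rod boundaries and the planes $\{y\in\Z\}$.

Let $\chi(Y)$ be smooth, $\Z^2$-periodic and equal to $|Y|^2$ in $D$. Define
\begin{align*}
U&=V+\sigma\Big(\frac x{\sqrt R}+h-c_0V\Big)-\Phi(T)+k\chi,& T&=Z-t-V,& k&=C_1\big(s(\eps+s)+\sigma R^{-2}\big),\\
W&=V+\Phi(T)-k\chi,& T&=t-V-3Z,& k&=C_1s(\eps+s),
\end{align*}
where $s=\Phi'(T)\in(0,\eta)$ in each case. The bounds in (b) are clear. As functions of $T$, the $j$-th derivatives of $s$ and $k$ are $O(\eps^js)$ and $O(\eps^jk)$.

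We choose $C_1$ large, then $\eta$ small, then $\eps$ small. Denote by $\cE$ any quantity bounded by $(CC_1\eta^{p-1}+o(1))(\sigma+s)$; in particular $k=\cE$. We check $\cN(U)\ge\cN(V)$ piece by piece.

\emph{Outside the rods.} Freezing $s$, we have
\[
\nabla(U-V)=\nabla_Y(\sigma\hat h+sV_X)+se_t+\cE,\qquad D^2(U-V)=D_Y^2(\sigma\hat h+sV_X)+\cE\omega .
\]
The operator $\cN$ is smooth in the nonvanishing gradient and affine in the Hessian. When the Hessian has no $t$-entries, it is even in the $t$-component of the gradient. So the term $se_t$ contributes only $O(s(\eps+s))\omega$. By Lemma \ref{l:corr}(i) and \eqref{e:ident},
\[
\cN(U)-\cN(V)=\sigma\cL_X\hat h+s\cL_XV_X+\cE\omega\ge\big(c(\sigma+s)+\cE\big)\omega>0 .
\]

\emph{On the circles.} Here $V$ is smooth, and the flux jump of $U$ is nonnegative by Lemma \ref{l:corr}(ii).

\emph{On the creases.} By Lemma \ref{l:corr}(iii), $\nabla U=(1+\vartheta)(\nabla V+e)$, where $\vartheta$ and $e$ are continuous across the crease, $\vartheta\ge c_0\sigma+s+\cE$ and $e=se_t+\cE$. Let $J(e)$ be the jump of $a(\nabla V+e)\cdot e_y$. The one-sided gradients of $V$ are bounded away from zero and differ by a multiple of $e_y$ comparable to $b$. Hence $J(0)\approx b$, and the derivatives of $J$ near $0$ are $O(b)$. Using evenness in the $t$-component again, the jump for $U$ is
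\[
(1+\vartheta)^{p-1}J(e)=(1+\vartheta)^{p-1}(1+\cE)J(0)\ge J(0).
\]

\emph{In the rods.} With $Y$ measured from the axis,
\begin{gather*}
\nabla U=\big(\sigma R^{-1/2}(1+o(1)),\ 2kY,\ \eps(1-c_0\sigma)+s(1+o(1))\big),\\
D^2U=2kI_Y+O(\sigma R^{-2}+\eps s+\eps k).
\end{gather*}
Thus $|\nabla U|\approx\eps+s$ and $|\nabla U|\ge\eps(1-c_0\sigma)$. For large $C_1$ it follows that
\[
\cN(U)-(p-1)\eps^p\ge c(\eps+s)^{p-2}k-C\sigma\eps^p\ge0 .
\]
For the last step use $k\ge C_1\sigma\eps^2$ if $s\le\eps$ (as $R\le1/\eps$), and $k\ge C_1s^2$ if $s>\eps$.

\emph{On the rod boundaries.} The outward normal is $(-r'/R,\,Y/|Y|,\,0)$, up to a factor $1+o(1)$. By the expansion of $\nabla(U-V)$ above, the outer flux of $U$ exceeds that of $V$ by
\[
\sigma(p-1)\gamma^{2-p}\partial_\varrho\hat h+s(p-1)\gamma^{1-p}+\cE .
\]
The inner flux of $V$ is zero. That of $U$ is
\[
|\nabla U|^{p-2}\big(2kr-\sigma R^{-3/2}r'(1+o(1))\big)(1+o(1))=-\sigma Br'+\cE .
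\]
Here we used $\eps^{p-2}R^{-3/2}=B$, $(\eps+s)^{p-2}k=\cE$, $(|\nabla U|/\eps)^{p-2}=1+O(s/\eps)+o(1)$, and $\sigma s/\eps=\eps s$. By Lemma \ref{l:corr}(iv), the jump for $U$ exceeds the jump for $V$ by at least $c(\sigma+s)+\cE>0$.

For $W$, the same computations with the $\sigma$-terms omitted and $sV_X$ replaced by $-sV_X$ give the reverse inequalities outside the rods and on the interfaces. In the rods, $|\nabla W|\approx\eps+s$, $|\nabla W|\le\eps+Cs$ and $D^2W=-2kI_Y+O(\eps s+\eps k)$. So
\[
\cN(W)-(p-1)\eps^p\le-c(\eps+s)^{p-2}k+C(\eps+s)^{p-1}s\le0 .\qedhere
\]
\end{proof}

\subsection{The approximation lemma}

We now replace $\mu$ by small holes of the same capacity, as in the homogenization of perforated domains \cite{CM}. Since our solutions vary by exponentially large factors, we need a multiplicative error estimate.

Let $L=\eps^{-3}$ and $\delta=\eps^N$, with $N=N(p)$ large. Partition $\R^3$ into cubes $\cQ_i$ of side $\delta$ with centers $o_i$, and put
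\[
m_i^-=\mu(\cQ_i)+\delta^4,\qquad m_i^+=\mu(\cQ_i)+2\delta^4 .
\]
By Lemma \ref{l:model}(a), $m_i^\pm\le C\delta^2$. Let $\rho_i^\pm$ be the radius for which $B_{\rho_i^\pm}(o_i)$ has $p$-capacity $m_i^\pm$ in $B_{\delta/2}(o_i)$. The capacity of $B_\rho$ is $c_p(\rho^{-q}-(\delta/2)^{-q})^{1-p}$ with $q=\frac{3-p}{p-1}$. Hence
\[
\rho_i^\pm\approx(m_i^\pm)^{1/(3-p)}=o(\delta),\qquad\rho_i^+-\rho_i^-\ge c\delta^4 .
\]
Let $\phi^\pm$ be the continuous function which is $0$ in each $B_{\rho_i^\pm}(o_i)$, is $1$ outside the balls $B_{\delta/2}(o_i)$, and is $p$-harmonic in between. We regard it as a function on $\R^4$ independent of $t$. Its Lipschitz constant is at most $\eps^{-C}$.

\begin{lemma}\label{l:approx}
Let $G\subset\R^4$ be open, with diameter at most $L^2$ and $U,W\le CL$ on $G$. Let $0\le u\in C(\overline G)$ be $p$-harmonic in $G$ with $\int_G|\nabla u|^p\le e^L$. Then for small $\eps$:
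\begin{enumerate}[(i)]
\item If $\phi^+>0$ in $G$ and $e^U\phi^+\le u$ on $\partial G$, then $\|(e^U\phi^+-2u)_+\|_{L^p(G)}\le e^{-10L}$.
\item If $\phi^->0$ in $G$ and $u\le e^W\phi^-$ on $\partial G$, then $\|(u-2e^W\phi^-)_+\|_{L^p(G)}\le e^{-10L}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w=e^U$, $\phi=\phi^+$, $m_i=m_i^+$ and $\tilde w=w\phi$. In $\{\phi>0\}$ we have $-\Delta_p\phi=\nu\otimes dt$, where $\nu$ is uniformly distributed with mass $m_i$ on each sphere $\partial B_{\delta/2}(o_i)$. Also $1-\phi\le\delta|\nabla\phi|$ there. Since $|\nabla w|\le Cw$, considering the cases $\phi\ge1/2$ and $\phi<1/2$ gives
\begin{equation}\label{e:wtilde}
w\le C(\tilde w+\delta|\nabla\tilde w|),\qquad w(1+|\nabla\phi|)\le C(\tilde w+|\nabla\tilde w|).
\end{equation}
As $a$ is H\"older continuous of order $p-1$,
\[
|a(\nabla\tilde w)-a(\nabla w)-w^{p-1}a(\nabla\phi)|\le Cw^{p-1}\min\{1,|\nabla\phi|^{p-1}\}.
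\]

Let $E$ be the union of the $2\delta^{1/2}$-neighborhood of $\Gamma$ and $\{|\nabla\phi|^{p-1}>\delta^{1/2}\}$, and put $\iota=\delta^{1/2}+1_E$. Since $\int_{\cQ_i}|\nabla\phi|^{p-1}\le\delta m_i$, the set $E$ has measure at most $C\delta^{1/2}$ in each unit cube. For Lipschitz $f\ge0$ on $\R^3$, we claim that
\[
\Big|\int_{\cQ_i}f\,d(\nu-\mu)\Big|\le C\int_{2\cQ_i}\iota\,(|\nabla f|+f).
\]
Indeed, the mean $\bar f$ of $f$ over $2\cQ_i$ contributes $2\delta^4\bar f$. The integral of $|f-\bar f|$ against $\nu$ is at most $Cm_i\delta^{-2}\int_{2\cQ_i}|\nabla f|$, by the trace inequality. Its integral against $\mu$ is at most $C\int_{2\cQ_i}|\nabla f|$, by the divergence form in Lemma \ref{l:model}(a), a cutoff, and the Poincar\'e inequality. If $\dist(\cQ_i,\Gamma)\ge\delta^{1/2}$, the density bound improves both constants to $C\delta^{1/2}$. Otherwise $2\cQ_i\subset E$. This proves the claim.

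Let $0\le\psi\in C_c^\infty(G)$. Combine $\Delta_pw\ge w^{p-1}\mu\otimes dt$, the equation for $\phi$ tested with $w^{p-1}\psi$, and the claim with $f=w^{p-1}\psi$. Using \eqref{e:wtilde} in the second step, we obtain
\begin{equation}\label{e:resid}
\begin{aligned}
\int a(\nabla\tilde w)\cdot\nabla\psi&\le C\int\iota\,w^{p-1}\big(|\nabla\psi|+(1+|\nabla\phi|)^{p-1}\psi\big)\\
&\le C\int\big(\iota\tilde w^{p-1}+\delta^{p-1}|\nabla\tilde w|^{p-1}\big)|\nabla\psi|+C\int(\tilde w+|\nabla\tilde w|)^{p-1}\iota\psi .
\end{aligned}
\end{equation}
This extends to $0\le\psi\in W_0^{1,p}(G)$. For such $\psi$, the Poincar\'e inequality on $G$ and the Sobolev inequality on unit cubes give
\begin{equation}\label{e:sob}
\|\psi\|_{L^p}\le CL^2\|\nabla\psi\|_{L^p},\qquad\|\iota^{1/p}\psi\|_{L^p}\le C\delta^{1/8}L^2\|\nabla\psi\|_{L^p}.
\end{equation}

For $1\le K\le2$ put $\psi_K=(\tilde w-Ku)_+\in W_0^{1,p}(G)$ and
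\[
M(K)=\int_{\{\psi_K>0\}}(|\nabla\tilde w|+|\nabla u|)^p .
\]
If $K-\theta\ge1$, then $\tilde w,u\le3\psi_{K-\theta}/\theta$ on $\{\psi_K>0\}$. Take $\psi=\psi_K$ in \eqref{e:resid}, subtract the equation for $Ku$, and use H\"older's inequality and \eqref{e:sob}:
\[
\int(|\nabla\tilde w|+|\nabla u|)^{p-2}|\nabla\psi_K|^2\le C\theta^{-1}L^4\delta^{(p-1)/8}M(K-\theta).
\]
Applying this at the levels $K$ and $K+\theta$, and using \eqref{e:two}, gives
\[
M(K+\theta)\le C\theta^{-3}L^4\delta^{(p-1)/8}M(K-\theta).
\]
Take $\theta=1/(2\lceil L^2\rceil)$, and $N$ so large that the factor is at most $1/e$. Then $M(2)\le e^{-L^2}M(1)\le e^{CL-L^2}$, and (i) follows from \eqref{e:sob}.

For (ii) take $\tilde w=e^W\phi^-$. Then \eqref{e:resid} holds with the sign of the left side reversed, and the same argument applies to $\psi_K=(u-K\tilde w)_+$.
\end{proof}

\subsection{The domain}

\begin{proof}[Proof of Theorem \ref{t:fail}]
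Put
\[
Z=3L/\eta,\qquad H=4Z,\qquad\ell=c_0L\sqrt R/4,\qquad\lambda_0=\kappa z+x/R .
\]
Let $g_\eps:\R^3\to[0,H]$ be the maximum of the following functions.
\begin{itemize}
\item A \emph{trench}: the function of $\lambda_0$ which equals $H$ off $(-3L,2H)$, vanishes on $[-5L/2,H]$, and is linear in between.
\item A \emph{spike} for each $i$ with $\lambda_0(o_i)<1$. It equals $\min\{H,(1-\lambda_0(o_i))/\eps\}$ on $B_{\rho_i^-}(o_i)$, vanishes off $B_{\rho_i^+}(o_i)$, and is linear in the radius in between.
\end{itemize}
The function $\ell^{-1}(g_\eps(\ell\,\cdot)-H)$ is nonpositive, has size at most $CR^{-1/2}\approx\eps^{(2-p)/3}$, and has Lipschitz constant at most $\eps^{-C}$. So its $C^{\alpha_0}$ seminorm is at most $1$ for some $\alpha_0(p)>0$ and all small $\eps$. For $|x|\le2$ it is supported in $|z|\le CR^{-1/2}$.

Choose $\eps_j\to0$ with $CR_j^{-1/2}\le8^{-j}$, translate the $j$-th function by $2^{-j}$ in $z$, and let $g$ be the sum over $j\ge3$. Extend $g$ to be constant in $x$ for $x\ge2$ and for $x\le-2$. Then $\Omega=\{t>g\}$ is a H\"older domain of order $\alpha_0$. It is locally Lipschitz off $\{z=0\}$ and $g\ge-|z|$, so it has an exterior cone at each boundary point.

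Let $v$ be $p$-harmonic in $\Omega\cap Q_2$ with boundary values $t_+/2$. Let $u$ be $p$-harmonic in $\Omega\cap Q_1$ with boundary values $v+\dist(\cdot,\Omega^c)$. Both are continuous, have finite energy, and lie in $\cS(\Omega)$. Moreover $t/2\le v\le1$ and $v\le u$. Fix a large $j$, and return to the coordinates in which the $j$-th trench is the graph of $g_\eps$. The energies change only by a power of $\eps$.

\emph{Upper bound for $v$.} Let
\[
G_1=\Omega\cap\{\lambda_0>-3L,\ \lambda<0,\ t<H-1,\ |x|,|y|<2\ell\}.
\]
By the choice of the heights of the spikes, $\phi^->0$ in $G_1$. On $\partial G_1$ we have $v=0$ except where $\lambda=0$ or $t=H-1$. At those points $W\ge-C$, because $\Phi(T)\ge\eta T_+$ and $\eta Z=3L$. Also $v\le C\phi^-$ there. Indeed, if $(x,Y)\in B_{\delta/2}(o_i)$, the ball in $\R^4$ of radius $\rho_i^-$ about $(o_i,t)$ misses $\Omega$, and a radial barrier gives
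\[
v\le C\min\{1,\ |(x,Y)-o_i|/\rho_i^--1\}\le C\phi^- .
\]
So Lemma \ref{l:approx}(ii) applies to $v/C$ in $G_1$.

\emph{Lower bound for $u$.} Let
\[
G_2=\{-2L<\lambda<3,\ 0<t<2H,\ |x|,|y|<\ell,\ \phi^+>0\}\subset\Omega,\qquad\tilde u=e^{U-c_0\sigma L/2}\phi^+ .
\]
Since $\sigma\ell/\sqrt R=c_0\sigma L/4$ and $\sigma L=1/\eps$, in $\overline G_2$ we have
\[
\tilde u\le C\exp\Big((1-c_0\sigma)\lambda-\frac{c_0}{4\eps}-\Phi(Z-t-\lambda)\Big)\phi^+ .
\]
We claim that $\tilde u\le u+e^{-3L/2}$ on $\partial G_2$. Where $\phi^+=0$, $\lambda=-2L$ or $t\le1$, the last display gives $\tilde u\le e^{-3L/2}$. On the rest of $\partial G_2$ it suffices to show that $u\ge\eps^C\phi^+$.
\begin{itemize}
\item Where $t=2H$, we have $v\ge H/(2\ell)$.
\item Where $\lambda=3$ and $t\ge1$, we connect to height $2H$ by a Harnack chain of length $C\log(1/\eps)$ in the convex set $\{\lambda>2,\ \lambda_0<H,\ t>0\}\subset\Omega$.
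\item Where $\max\{|x|,|y|\}=\ell$ and $t\ge1$, we have $u\ge\dist(\cdot,\Omega^c)/\ell\ge\eps^C\phi^+$. This is because $\phi^+$ is $\eps^{-C}$-Lipschitz and vanishes on the part of $\Omega^c$ within distance $1/2$.
\end{itemize}
So Lemma \ref{l:approx}(i) applies to $e^{c_0\sigma L/2}(u+e^{-3L/2})$ in $G_2$.

Finally, consider the unit cube centered at the point with $x=y=0$, $t=2Z$, $\lambda=-L$. Both terms with $\Phi$ are at most $1$ there, so
\[
U=-L+c_0\sigma L+O(1),\qquad W=-L+O(1).
\]
The set where $\phi^+\ge1/2$ fills at least half of the cube and lies in $G_1\cap G_2$. By the two $L^p$ bounds and Chebyshev's inequality, it contains a point at which
\[
u\ge c\,e^{-L+c_0/(2\eps)},\qquad v\le Ce^{-L}.
\]
In the original coordinates these points tend to $0$ as $j\to\infty$, and $u/v\to\infty$ along them.
\end{proof}

\section{Sharpness of the Exponent}

With variable coefficients no spikes are needed, and the drift can be produced without any loss in the exponent. We work in $\R^3$, with $z$ vertical. Put $\Sigma=\{(y,z):|y|<\pi/2\}$, and let $\nabla'$, $\dv'$ act in $(y,z)$.

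\begin{lemma}\label{l:slab}
Let $k>2/(2-p)$. There are $\Lambda,c>0$, depending on $p$ and $k$, such that the following holds for small $\eps$. Put
\[
R=\eps^{\frac1k-\frac{2-p}2},\qquad b=c\eps,\qquad\sigma=cRb .
\]
Then on $\R\times\Sigma$ there are $A$ satisfying \eqref{e:struc}, a solution $v=v(y,z)$ and a subsolution $u$, both locally Lipschitz up to the boundary, with
\[
v\approx e^z\cos y,\qquad u\approx e^{bx-\sigma z}v
\]
uniformly in $\eps$. Near $\R\times\partial\Sigma$, the operator acts on functions of $(y,z)$ as a planar operator with smooth coefficients independent of $x$ and $\eps$.
\end{lemma}

\begin{proof}
Say that $f$ has \emph{type} $m$ if $f(y,z+1)=e^mf(y,z)$. All objects below are extended from one period according to their type.

\emph{Step 1: a linear problem.} Choose a smooth $\theta(z)>0$ of type $p-2$ with $\theta+\theta'>0$ and $\theta=1$ near $0$. Let $S_0=\operatorname{diag}(\theta+\theta',\theta)$. The operator $\dv'(S_0\nabla'\cdot)$ annihilates
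\[
v_0=e^z\cos y\qquad\text{and}\qquad v^*=v_0\int_z^\infty\frac{e^{-2s}}{\theta(s)}ds ,
\]
which have types $1$ and $1-p$. Near $P_{1,2}=(\pm\frac12,0)$ it is the Laplacian, and $v_0=\operatorname{Re}\zeta$ in the conformal coordinate $\zeta=e^{z+iy}$.

Let $\Psi_X$ be the periodic diffeomorphism of $\Sigma$ given by $\zeta\mapsto\zeta+i\tau\chi(\zeta)\sin X$, where $\tau$ is small and $\chi$ is a cutoff near $P_1$. It preserves $v_0$. Let $L_X=\dv'(S\nabla'\cdot)$ be the pullback of our operator by $\Psi_X$. It is still the Laplacian near $P_1$ and $P_2$, and it annihilates $v_0$ and $v^*\circ\Psi_X$. The function $\varpi(X)=v^*(\Psi_X(P_1))$ is not constant.

Let $\tilde z(z)$ be smooth, with $\tilde z-z$ $1$-periodic and $\tilde z=0$ near $0$. We look for $w$ of type $1$, vanishing on $\partial\Sigma$, such that in one period
\[
L_X(w-\tilde zv_0)=e^{(p-1)z}+s_1(X)\delta_{P_1}+s_2(X)\delta_{P_2}.
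\]
By the maximum principle, the kernel of $L_X$ on type $1$ is spanned by $v_0$, and its cokernel by $v^*\circ\Psi_X$. So the Fredholm alternative imposes a single condition $s_1\varpi+s_2v^*(P_2)=F(X)$, with $F$ smooth and $2\pi$-periodic. Take $s_1=1+\kappa(\varpi-\bar\varpi)$, where the bar denotes the mean in $X$, and solve for $s_2$. As $\varpi$ is not constant, we can choose $\kappa$ so that $\bar s_1=\bar s_2=1$. We may take $w$ smooth and periodic in $X$.

\emph{Step 2: conducting tubes.} Near $P_i$, center $\zeta$ at $P_i$, put $\varrho=|\zeta|$, and compute in this coordinate. Then $w=l_0+l_1(\zeta)+\frac{s_i}{2\pi}\log\varrho+O(\varrho^2)$, with $l_0$ constant and $l_1$ real linear. Fix a small $\rho$, and put $r_0=\eps^{1/k}$ and $d=\varrho+r_0$. Choose a smooth nondecreasing $\beta(\varrho)\approx d^k$ which is constant for $\varrho\le r_0$, equals $1$ for $\varrho\ge\rho/4$, and has $|\beta^{(j)}|\le C_j\beta d^{-j}$. With $\gamma=\varrho\beta'/\beta$, redefine $S$ near $P_i$, in the polar frame, as
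\[
S=\beta^{p-2}\operatorname{diag}\big((1+\gamma)^{-1},\ 1+(p-1)\gamma\big).
\]
A direct computation gives $L_X(\beta l)=0$ for every linear $l$. Let $v=v_0(P_i)+\beta\operatorname{Re}\zeta$ near $P_i$, and $v=v_0$ elsewhere. Then $v$ is independent of $X$, $L_Xv=0$, and $S\approx|\nabla'v|^{p-2}$ in $\Sigma$.

Let $f_i=(\pi r_0^2)^{-1}1_{\{\varrho<r_0\}}$, and let $\psi$ be the regular radial solution of
\[
L_X\psi=(s_i-1)f_i+\frac{r_0}{2\pi d^3},\qquad\psi(\rho)=\frac{s_i}{2\pi}\log\rho .
\]
Then $2\pi\varrho\psi'\le s_i-1/2$ on $[\rho/2,2\rho]$. So if $\rho$ is small, $w_i=l_0+\beta l_1+\psi$ is larger than $w$ at $\varrho=\rho/2$ and smaller than $w$ at $\varrho=2\rho$. Replace $w$ by $w_i$ in $\{\varrho\le\rho/2\}$ and by $\max\{w,w_i\}$ in $\{\rho/2\le\varrho\le2\rho\}$. Uniformly in $\eps$, we then have
\[
|w|+|\partial_Xw|\le Cv,\qquad|\nabla'w_i|+d\,|D^2w_i|\le C(\beta+\beta^{2-p}/d).
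\]

\emph{Step 3: the planar operator.} Let $e=\nabla'v/|\nabla'v|$ and $A'(\xi')=(M\xi'\cdot\xi')^{\frac{p-2}2}M\xi'$. Here $M$ is the positive multiple of
\[
S+\frac{2-p}{p-1}\,\frac{Se\otimes Se}{Se\cdot e}
\]
for which $DA'(\nabla'v)=S$. Then $M\approx1$, and $A'(\nabla'v)=S\nabla'v/(p-1)$ is divergence free.

Put $\varphi=e^{-\sigma\tilde z}(v+\sigma w)$. Since $\sigma=c^2r_0\eps^{p/2}$ and $\beta\ge\eps/C$, we have $\sigma|\nabla'w|\le C\eps^{1-p/2}|\nabla'v|$. Taylor expansion gives, for each branch of $w$,
\[
e^{(p-1)\sigma\tilde z}\dv'A'(\nabla'\varphi)=\sigma L_X(w-\tilde zv)+\text{error}.
\]
For the outer branch the error is $O(\sigma^2e^{(p-1)z})$. For $w_i$ it is at most
\[
C\sigma^2\beta^{p-3}(\beta+\beta^{2-p}/d)^2/d\le C\sigma^2\eps^{1-p}d^{-3}\le C\sigma\eps^{1-p/2}r_0d^{-3}.
\]
These errors are absorbed by the terms $e^{(p-1)z}$ and $r_0/(2\pi d^3)$. Taking a maximum preserves the resulting inequality. So, weakly in $\Sigma$,
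\begin{equation}\label{e:planar}
\dv'A'(\nabla'\varphi)\ge\sigma e^{-(p-1)\sigma\tilde z}\sum_i(s_i-1)f_i ,
\end{equation}
where $f_i$ is now written as a density in $(y,z)$ and extended with type $p-1$.

\emph{Step 4: the flux in $x$.} Let $X=x/R$ and $u=e^{bx}\varphi$. Let $\Theta_i$ be a periodic primitive of $s_i-1$, and put
\[
J=e^{(p-1)(bx-\sigma\tilde z)}\Big(b\,v|\nabla'v|^{p-2}-\sigma R\sum_i\Theta_i(X)f_i\Big).
\]
We have $\sigma/R=cb$ and $\sigma Rr_0^{-2}=cb\,\eps^{p-2}$, while $|\nabla'v|\approx\eps$ on $\{\varrho<r_0\}$. So for small $c$ we get $\partial_xu\approx bu$, and $J=m|\nabla'u|^{p-2}\partial_xu$ with $m\approx1$ measurable. The bounds on $m$ do not depend on $c$. By \eqref{e:planar},
\[
\partial_xJ+\dv'A'(\nabla'u)\ge(p-1)bJ\ge0 .
\]
Thus $u$ is a subsolution, and $v$ a solution, for $A_1(\xi)=(m|\xi'|^{p-2}\xi_1,\,A'(\xi'))$.

It remains to arrange \eqref{e:struc}. Let $\hat M=\operatorname{diag}(m(Me\cdot e)^{\frac{2-p}2},M)$ and $A_0(\xi)=(\hat M\xi\cdot\xi)^{\frac{p-2}2}\hat M\xi$. Then $A_0=A_1$ on $\{\xi_1=0\}$, and their derivatives agree at $(0,e)$. Using a cutoff homogeneous of degree zero, let $A$ equal $A_1$ in the cone of opening $\vartheta$ about $(0,e)$, and $A_0$ outside the cone of opening $2\vartheta$. Then $|DA-DA_0|\le C\vartheta|\xi|^{p-2}$, so \eqref{e:struc} holds for a small fixed $\vartheta$. Finally, the angle between $\nabla u$ and $(0,e)$ is at most $Cc+o(1)$. It is less than $\vartheta$ if $c$ is small, and then $A(\nabla u)=A_1(\nabla u)$.
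\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Let $n=3$, and choose $k$ with $\alpha<\frac{2-p}2-\frac1k$. Put $\ell=b^{-1}\log^2\eps$ and $L=4b\ell/\sigma=4\ell/(cR)$. As $\eps\to0$ we have $L\to\infty$, and $L\le\ell^{1-\alpha}$ for small $\eps$. For a rapidly decreasing sequence $\eps_j$, $j\ge3$, map $\R\times(\Sigma\cap\{-2L<z<1\})$ into $\R^3$ by
\[
(x,y,z)\mapsto\ell^{-1}\Big(x,\ \Big(1+\frac z{4L}\Big)y,\ z\Big)+(0,2^{-j},0).
\]
Up to the dilation, these maps are uniformly bi-Lipschitz, and their images are disjoint. Let $\Omega$ be the union of the images and $\{z>0\}$. The $j$-th fissure has depth $2L/\ell$ and walls of slope comparable to $L$. Its $C^\alpha$ seminorm is therefore at most $CL\ell^{\alpha-1}\le C$, and $\Omega$ is a H\"older domain of order $\alpha$.

On each image let $A$ be the push-forward of the operator in Lemma \ref{l:slab}, normalized to remove the dilation. Elsewhere let $A(\xi)=|\xi|^{p-2}\xi$. Then \eqref{e:struc} holds. As in Section \ref{s:fail}, let $\hat v$ be the solution in $\Omega\cap Q_2$ with boundary values $z_+/2$, and let $\hat u\ge\hat v$ be the solution in $\Omega\cap Q_1$ with boundary values $\hat v+\dist(\cdot,\Omega^c)$.

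Work in the coordinates of the $j$-th slab, with $u,v$ from Lemma \ref{l:slab}. A barrier at the walls, independent of $x$, gives $\hat v\le C\cos y$ on $\{z=-1\}$. By comparison, $\hat v\le Cv$ for $z\le-1$.

Next compare $\hat u$ with $\tilde u=e^{-2b\ell}u-e^{-3L/2}$ on $\{|x|<\ell,\ -2L<z<1\}$. There $\tilde u\le Ce^{-\log^2\eps}\cos y$, and $\tilde u\le0$ for $z\le-2L+1$. On $\{z=1\}$, a Harnack chain gives $\hat u\ge\eps^C$. On $\{|x|=\ell,\ z\ge-2L+1\}$, the boundary values give $\hat u\ge\cos y/(C\ell)$. Hence $\hat u\ge\tilde u$ for large $j$. At the point $(0,0,-L)$ we conclude that
\[
\frac{\hat u}{\hat v}\ge\frac1Ce^{\sigma L-2b\ell}-Ce^{-L/2}=\frac1Ce^{2\log^2\eps}-o(1)\longrightarrow\infty .
\]

For $n>3$, let the domain and the functions be independent of the remaining variables. In Step 4, enlarge $\hat M$ by an identity block, and give $A_1$ the additional components $(Me\cdot e)^{\frac{p-2}2}|\xi'|^{p-2}\xi_j$. The rest is unchanged.
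\end{proof}

\begin{thebibliography}{99}

\bibitem{A1} H. Aikawa, \emph{Extended Harnack inequalities with exceptional sets and a boundary Harnack principle}, J. Anal. Math. 124 (2014), 83--116.

\bibitem{A2} H. Aikawa, \emph{Construction of a domain that fails the global boundary Harnack principle via the Helmholtz equation}, J. Lond. Math. Soc. (2) 93 (2016), 721--740.

\bibitem{AKS} M. Allen, D. Kriventsov and H. Shahgholian, \emph{The inhomogeneous boundary Harnack principle for fully nonlinear and $p$-Laplace equations}, arXiv:2010.11854.

\bibitem{BBB} R. Ba\~nuelos, R. F. Bass and K. Burdzy, \emph{H\"older domains and the boundary Harnack principle}, Duke Math. J. 64 (1991), 195--200.

\bibitem{BB1} R. F. Bass and K. Burdzy, \emph{A boundary Harnack principle in twisted H\"older domains}, Ann. of Math. (2) 134 (1991), 253--276.

\bibitem{BB2} R. F. Bass and K. Burdzy, \emph{The boundary Harnack principle for non-divergence form elliptic operators}, J. London Math. Soc. (2) 50 (1994), 157--169.

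\bibitem{CM} D. Cioranescu and F. Murat, \emph{A strange term coming from nowhere}, in: Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997, 45--93.

\bibitem{DS} D. De Silva and O. Savin, \emph{On the boundary Harnack principle in H\"older domains}, Math. Eng. 4 (2022), 1--12.

\bibitem{H} T. Hara, \emph{Boundary Harnack principle for $p$-harmonic functions on uniform domains}, arXiv:2612.00618.

\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Dover, 2006.

\bibitem{LN1} J. L. Lewis and K. Nystr\"om, \emph{Boundary behaviour for $p$ harmonic functions in Lipschitz and starlike Lipschitz ring domains}, Ann. Sci. \'Ecole Norm. Sup. (4) 40 (2007), 765--813.

\bibitem{LN2} J. L. Lewis and K. Nystr\"om, \emph{Boundary behavior and the Martin boundary problem for $p$ harmonic functions in Lipschitz domains}, Ann. of Math. (2) 172 (2010), 1907--1948.

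\bibitem{R} P. Reimann, \emph{Brownian motors: noisy transport far from equilibrium}, Phys. Rep. 361 (2002), 57--265.

\end{thebibliography}

\end{document}
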